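\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Sc}{\mathcal S}
\newcommand{\zero}{\mathbf 0}
\newcommand{\tzero}{\overline 0}
\newcommand{\coh}{\frown}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\E}{\mathcal E}
\newcommand{\Var}{\mathrm{Var}}

\title{Coherent types accounting for scalars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an intersection type system for the linear-algebraic $\lambda$-calculus, over any commutative semiring and with no side condition on the algebraic rules. Its types are linear combinations, governed by a coherence relation. The system has subject reduction, and it types exactly the strongly normalising terms. Every such term has a type from which its normal form can be read, so that barycentricity, or any other condition on amplitudes, is characterised by typing. A variant of the system proves that the calculus is confluent on all terms whose call-by-value evaluation terminates, whether or not they are strongly normalising. These results replace and strengthen the theorems stated by Arrighi and D\'iaz-Caro for their \emph{Scalar} type system, to which we give counterexamples.
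\end{abstract}

\section{Introduction}

\subsection*{Types for linear combinations of $\lambda$-terms}
The linear-algebraic $\lambda$-calculus \emph{Lineal} of Arrighi and Dowek~\cite{Lineal} adds sums and scalar multiples to the call-by-value $\lambda$-calculus, and turns the axioms of modules into rewrite rules. Like the algebraic $\lambda$-calculus of Vaux~\cite{Vaux}, it suffers when cancellation meets divergence: if $t\to y+t$, then $t-t$ reduces both to $\zero$ and to $y$. The original calculus prevents this by side conditions on its rules.

Arrighi and D\'iaz-Caro~\cite{Scalar} proposed to use types instead. Their system \emph{Scalar} extends System $F$ with scalars in types. They state four theorems about it: subject reduction, strong normalisation, confluence without the side conditions, and a guarantee that the amplitudes of a normal form sum to one.

\subsection*{The difficulty with zero}
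\emph{Scalar} identifies every type $0.T$ with a null type. We show in Section~\ref{sec:counter} that this invalidates all four statements. Later systems treat zero with more care, each at some cost.
\begin{itemize}
\item The vectorial $\lambda$-calculus~\cite{Vectorial} remembers $T$ in $0.T$ and is strongly normalising. It has only a weakened form of subject reduction, because factorisation can merge two copies of a term that were given different types.
\item Noriega and D\'iaz-Caro~\cite{Revisited} obtain subject reduction and preservation of the total weight, after removing the term $\zero$ and its rules from the calculus.
\item The realizability model of~\cite{Sphere} controls the $\ell_2$ norm, again without the rule $0.t\to\zero$.
\end{itemize}
The polymorphic systems give only sufficient conditions for termination. Where they remove the side conditions, as in~\cite{Vectorial,BDJ}, they rely on strong normalisation to do so.

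\subsection*{Typing all terminating terms}
We keep all the rules of the calculus and change the discipline of types. We define a \emph{strict} system and a \emph{liberal} one, which differ only in whether the body of every abstraction must be typed. Let $\Gamma_n$ be the context $x_0:X_0,\dots,x_{n-1}:X_{n-1}$, where the $X_k$ are distinct atoms. Certain types $T$, called \emph{readable}, spell out a term $\rho_n(T)$ (Definition~\ref{def:read}). A term is \emph{evaluable} if the call-by-value interpreter that never cancels anything terminates on it, and recursively on the bodies of the abstractions that it returns (Definition~\ref{def:eval}).

\begin{thm}[Main theorem]\label{thm:main}
Let the scalars form a commutative semiring with $0\neq1$, and let $t$ be a term whose free variables are declared in $\Gamma_n$.
\begin{enumerate}
\item In both systems and in every context, each reduction step preserves types.
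\item The term $t$ is strongly normalising if and only if it has a strict type in some context, if and only if it has a readable strict type in $\Gamma_n$.
\item The term $t$ is evaluable if and only if it has a readable liberal type in $\Gamma_n$.
\item If $T$ is a readable type of $t$ in $\Gamma_n$, in either system, then $\rho_n(T)$ is normal and every reduct of $t$ reduces to it. In particular, reduction is confluent on evaluable terms.
\end{enumerate}
\end{thm}

By (2), no system that ensures strong normalisation can type more terms. By (4), types give every amplitude, and not only their sum. Evaluable terms properly include the strongly normalising ones, so (4) also reaches terms to which Newman's lemma does not apply.

The proof rests on two ideas. The identification of $0.T$ with the null type becomes an inequality in one direction. And types are subject to a \emph{coherence} relation, which any two types of the same term satisfy. Coherence is what makes factorisation and cancellation preserve types.

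\subsection*{Related works}
Characterising strong normalisation by intersection types goes back to Pottinger~\cite{Pottinger}. Pagani, Tasson and Vaux~\cite{PTV} did it for a call-by-name calculus with sums but no scalars. Weighted families of intersection types appear in probabilistic calculi~\cite{BDL,DFR}. The closest system to ours is that of Gavazzo, Treglia and Vanoni~\cite{GTV}, which characterises weak call-by-value evaluation of closed terms with effects in a weakly cartesian monad. Our application rule and our expansion lemma follow the same pattern. What we add is the treatment of rewriting that merges and erases summands, in arbitrary positions and in open terms.

Linear combinations of types, with zero coefficients retained, come from~\cite{Vectorial}. Coherence of function types adapts Scott's consistency condition for step functions~\cite{Scott}. Readable types are a form of principal types~\cite{CDV}, read back as in normalisation by evaluation~\cite{BS}. Special types for stuck terms are used in tight typings~\cite{AGK}. Alberti~\cite{Alberti} postpones cancellation, by means of polynomial coefficients, in order to define normal forms in the algebraic $\lambda$-calculus.

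\subsection*{Plan}
Section~\ref{sec:calc} recalls the calculus and defines evaluation. Section~\ref{sec:types} gives the counterexamples and the new systems. Section~\ref{sec:sr} proves subject reduction. Section~\ref{sec:sn} proves the rest of Theorem~\ref{thm:main}. Section~\ref{sec:norm} applies it to barycentric terms and to norms, and Section~\ref{sec:sum} sums up.

\section{Linear-algebraic $\lambda$-calculus}\label{sec:calc}

\subsection*{Definitions}
Fix a commutative semiring $\Sc$ with $0\ne1$. Terms and \emph{base terms} are given by
\[
t,r,s,u::=b\mid tr\mid\zero\mid\alpha.t\mid t+r,\qquad\qquad b::=x\mid\lambda x\,t,
\]
with $\alpha\in\Sc$. They are taken up to renaming of bound variables and up to associativity and commutativity (AC) of $+$. Over a ring, $t-r$ means $t+(-1).r$. Reduction is the closure under all contexts of the following rules.
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
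\textit{Elementary}&\textit{Factorisation}&\textit{Application}\\[2pt]
t+\zero\to t&\alpha.t+\beta.t\to(\alpha+\beta).t&(t+r)u\to tu+ru\\
0.t\to\zero&\alpha.t+t\to(\alpha+1).t&u(t+r)\to ut+ur\\
1.t\to t&t+t\to(1+1).t&(\alpha.t)r\to\alpha.(tr)\\
\alpha.\zero\to\zero&&r(\alpha.t)\to\alpha.(rt)\\
\alpha.(\beta.t)\to(\alpha\beta).t&\textit{Beta}&\zero t\to\zero\\
\alpha.(t+r)\to\alpha.t+\alpha.r&(\lambda x\,t)b\to t[b/x]&t\zero\to\zero
\end{array}
\]
This is the calculus of~\cite{Scalar} without its side conditions $(*)$ and $(**)$. Imposing them only removes steps, so subject reduction and strong normalisation carry over to the restricted calculus.

A \emph{result} $w,v$ is a base term, or an application of two results that is not itself a $\beta$-redex. There are three \emph{kinds} of results: variables, abstractions and \emph{stuck} applications. A result is thus a binary tree of applications, whose \emph{leaves} are base terms.

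A \emph{combination} of some terms is a term built from them and from $\zero$ by sums and scalar multiples. If $\phi$ is a finitely supported function from results to $\Sc$, let $\underline\phi$ be the sum of the terms $\phi(w).w$ with $\phi(w)\ne0$. In this sum $1.w$ is written $w$, and the empty sum is $\zero$. The map $\phi\mapsto\underline\phi$ is injective. We call the $\phi(w)$ the \emph{amplitudes} of $\underline\phi$.

\begin{lem}[Normal forms]\label{lem:nf}
A result is normal if and only if its leaves are. The normal terms are the $\underline\phi$ with $\phi$ supported on normal results. Every combination of normal results reduces to a normal term.
\end{lem}
\begin{proof}
A result has no redex outside its leaves. Neither side of a normal application is $\zero$, a sum or a multiple, so by induction a normal application is a result. In a normal $\alpha.t$ we have $\alpha\notin\{0,1\}$, and $t$ is a result. The summands of a normal sum have these forms and involve distinct results. Conversely, no rule applies to such a sum. The elementary and factorisation rules bring any combination of results to the form $\underline\phi$.
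\end{proof}

\subsection*{Evaluation without cancellation}
A \emph{formal sum} $\sum_{i\in I}\alpha_i.a_i$ is a finite multiset of pairs $(\alpha_i,a_i)$. Addition of formal sums is multiset union, and multiplication by a scalar acts on the coefficients. Equal $a_i$ are never merged, and zero coefficients are never dropped.

\begin{defi}[Evaluation]\label{def:eval}
The relation $t\Downarrow L$, between terms and formal sums of results, is generated by the following clauses.
\begin{itemize}
\item $b\Downarrow1.b$, and $\zero$ evaluates to the empty sum.
\item If $t\Downarrow L$ and $r\Downarrow L'$, then $t+r\Downarrow L+L'$. If $t\Downarrow L$, then $\alpha.t\Downarrow\alpha.L$.
\item Let $t\Downarrow\sum_i\alpha_i.w_i$ and $r\Downarrow\sum_j\beta_j.v_j$. Suppose that for each $(i,j)$, either $w_iv_j$ is stuck and $L_{ij}=1.(w_iv_j)$, or $w_iv_j$ is a $\beta$-redex whose contractum evaluates to $L_{ij}$. Then $tr\Downarrow\sum_{i,j}(\alpha_i\beta_j).L_{ij}$.
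\end{itemize}
An evaluation \emph{meets} $b$ if it uses the clause $b\Downarrow1.b$. Two classes of terms are defined inductively.
\begin{itemize}
\item A term $t$ is \emph{evaluable} if $t\Downarrow\sum_i\alpha_i.w_i$, and each abstraction that is a leaf of some $w_i$ has an evaluable body.
\item A term $t$ is \emph{strongly evaluable} if it evaluates, and each abstraction met by the evaluation has a strongly evaluable body.
\end{itemize}
\end{defi}

Evaluation respects AC and renaming of variables. Every leaf of a result occurring in an evaluation is met by that evaluation.

\begin{exa}\label{ex:eval}
Let $\Delta_y=\lambda x\,(y+xx)$ and $d=\Delta_y\Delta_y-\Delta_y\Delta_y$. Then $d$ is not evaluable, and it reduces to both $\zero$ and $y$. The term $(\lambda f\,y)(\lambda z\,d)$ is evaluable but not strongly normalising. Terminating programs written with a fixed point combinator typically behave like the latter term: they end by discarding an abstraction that could be unfolded for ever.
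\end{exa}

\begin{lem}[Evaluation is reduction]\label{lem:evalred}
Let $t\Downarrow\sum_i\alpha_i.w_i$.
\begin{enumerate}
\item The term $t$ reduces to a combination of the $w_i$ in which each of them occurs.
\item If also $r\Downarrow\sum_j\beta_j.v_j$, then $tr$ reduces to a combination of the $w_iv_j$ in which each of them occurs.
\end{enumerate}
Moreover, every evaluable term has a normal form.
\end{lem}
\begin{proof}
The application rules derive (2) from (1) for $t$ and $r$. Then (1) follows by induction on the evaluation. The last claim is proved by induction on evaluability: apply (1), normalise the bodies of the leaves, and use Lemma~\ref{lem:nf}.
\end{proof}

\section{The coherent type systems}\label{sec:types}

\subsection{Why zero cannot be forgotten}\label{sec:counter}
In this subsection only, types are those of \emph{Scalar}~\cite{Scalar}. Besides the rules of System $F$ for variables, abstractions and quantifiers, we use the following:
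\[
\frac{t:T}{\alpha.t:\alpha.T}\qquad
\frac{t:\alpha.T\quad r:\beta.T}{t+r:(\alpha+\beta).T}\qquad
\frac{t:\alpha.(U\to T)\quad r:\beta.U}{tr:(\alpha\beta).T}\qquad
0.T\equiv\tzero,\quad 1.T\equiv T.
\]
Since $\tzero\equiv0.(U\to T)$ for all $U$ and $T$, a term of type $\tzero$ can be applied to any typable term, and the application has type $\tzero$.

\begin{prop}\label{prop:counter}
Over $\mathbb R$, the subject reduction, strong normalisation, confluence and weight-one theorems of~\cite{Scalar} fail for the calculus above. The second and the fourth also fail under the side conditions.
\end{prop}
\begin{proof}
Put $A=\forall X.(X\to X)$, $I=\lambda x\,x$, $\Delta=\lambda x\,xx$ and $K=\lambda f\,fI$. These three terms have type $A\to A$. Hence $\Delta-I$ and $K-I$, which are closed and normal, have type $\tzero$.

\emph{Subject reduction.} We have $x:X\vdash(0.x)x:\tzero$ and $(0.x)x\to0.(xx)$. In this context every type of $x$ is equivalent to some $\forall\vec Y.X$. So $xx$ has no type, and neither has $0.(xx)$.

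\emph{Strong normalisation.} The term $(\Delta-I)\Delta$ has type $\tzero$. It reduces to $\Delta\Delta+((-1).I)\Delta$, and $\Delta\Delta\to\Delta\Delta$.

\emph{Confluence.} In the context $y:Y$, the term $\Delta_y$ has type $(\forall X.X)\to2.Y$. So $s=(\Delta-I)\Delta_y$ and $s-s$ have type $\tzero$. Now $s\to^*s'=\Delta_y\Delta_y-\Delta_y$ and $s'\to y+s'$. Hence $s-s$ reduces to both $\zero$ and $y$.

\emph{Weight.} The closed term $(K-I)(\lambda x\,2.x)+I$ has the scalar-free type $A$, so its normal form should have amplitudes summing to $1$. That normal form is $3.I-\lambda x\,2.x$, whose amplitudes sum to $2$.
\end{proof}

The proof of strong normalisation in~\cite{Scalar} erases the scalars from types, and this erasure does not respect $0.T\equiv\tzero$. The danger of the related equation $R+0.T\equiv R$ was pointed out in~\cite[\S3.1.3]{Vectorial}. We have not seen the consequences for \emph{Scalar} recorded.

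\subsection{Types, coherence and typing rules}
\emph{Unit types} and general types are given by
\[
U,V::=X\mid\{U_1\to T_1,\dots,U_m\to T_m\}\mid U@V,
\qquad\qquad
T,R,Q::=\textstyle\sum_{i\in I}\alpha_i.U_i .
\]
Unit types have three kinds, which match the three kinds of results: \emph{atoms} $X$, \emph{function types} $F,G$, and \emph{stuck types} $U@V$. A function type is a finite, possibly empty, set of arrows, read as their intersection. Atoms and function types are \emph{base types}. The source of an arrow must be a base type. The type $U@V$ may be formed except when $U$ is a function type and $V$ is a base type.

A general type is a formal sum, and $\tzero$ is now the empty one. The \emph{support} $|T|$ is the set of all the $U_i$, including those with coefficient $0$. We identify $U$ with $1.U$.

Coherence expresses that two types make no conflicting predictions.

\begin{defi}[Coherence]
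The symmetric relation $\coh$ is defined by induction on the depth of types. Unit types of different kinds are never coherent, and:
\begin{itemize}
\item $X\coh Y$ iff $X=Y$;
\item $U@V\coh U'@V'$ iff $U\coh U'$ and $V\coh V'$;
\item $F\coh G$ iff, for all $(U\to T)\in F$ and $(V\to R)\in G$, $U\coh V$ implies $T\coh R$.
\end{itemize}
A \emph{test} on a set $D$ of unit types is a map $\kappa:D\to\Sc$ such that $U\coh V$ implies $\kappa(U)=\kappa(V)$. Put $\kappa(\sum_i\alpha_i.U_i)=\sum_i\alpha_i\kappa(U_i)$. Then:
\begin{itemize}
\item $T\coh R$ iff $\kappa(T)=\kappa(R)$ for every test $\kappa$ on $|T|\cup|R|$.
\end{itemize}
A type is \emph{well formed} if every function type $F$ occurring in it satisfies $F\coh F$.
\end{defi}

From now on all types are well formed. Then $\coh$ is reflexive, and $1.U\coh1.V$ iff $U\coh V$. Coherence is not transitive. Concretely, $T\coh R$ says that $T$ and $R$ put the same total coefficient on each connected component of the graph of $\coh$ on $|T|\cup|R|$.

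\begin{defi}[Subtyping]
On unit types, $\sqsubseteq$ is the partial order generated by $X\sqsubseteq X$, by $F\sqsubseteq G$ when $F\supseteq G$, and by $U@V\sqsubseteq U'@V'$ when $U\sqsubseteq U'$ and $V\sqsubseteq V'$. It preserves kinds. On general types, $T\le R$ means that $T\coh R$ and that each $U\in|T|$ satisfies $U\sqsubseteq V$ for some $V\in|R|$.
\end{defi}

Thus $\tzero\le0.U$, but not $0.U\le\tzero$.

\begin{defi}[Application of types]
For unit types $U,V$, we write $U\cdot V\triangleright Q$ if either
\begin{enumerate}
\item[(i)] $U$ is a function type containing an arrow $V_0\to Q$ with $V\sqsubseteq V_0$, or
\item[(ii)] $Q$ is a stuck type $U_0@V_0$ with $U\sqsubseteq U_0$ and $V\sqsubseteq V_0$.
\end{enumerate}
For $T=\sum_i\alpha_i.U_i$ and $R=\sum_j\beta_j.V_j$, we write $T\cdot R\triangleright Q$ if $Q=\sum_{i,j}(\alpha_i\beta_j).Q_{ij}$ with $U_i\cdot V_j\triangleright Q_{ij}$ for all $i,j$.
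\end{defi}

The kinds of $U$ and $V$ determine which of (i) and (ii) can hold.

A context assigns base types to finitely many variables. In a judgement $\Gamma\vdash t:T$, the context must declare all free variables of $t$. The typing rules are:
\[
\frac{}{\Gamma,x:U\vdash x:U}\;ax\qquad
\frac{}{\Gamma\vdash\zero:\tzero}\;ax_{\tzero}\qquad
\frac{\Gamma\vdash t:T}{\Gamma\vdash\alpha.t:\alpha.T}\;s_I\qquad
\frac{\Gamma\vdash t:T\quad\Gamma\vdash r:R}{\Gamma\vdash t+r:T+R}\;+_I
\]
\[
\frac{\Gamma,x:U_k\vdash t:T_k\quad(1\le k\le m)}{\Gamma\vdash\lambda x\,t:\{U_1\to T_1,\dots,U_m\to T_m\}}\;{\to_I}\qquad
\frac{\Gamma\vdash t:T\quad\Gamma\vdash r:R\quad T\cdot R\triangleright Q}{\Gamma\vdash tr:Q}\;{\to_E}
\]
\[
\frac{\Gamma\vdash t:T\quad T\le R}{\Gamma\vdash t:R}\;{\le}
\]
The \emph{strict} system $\vdash_s$ requires $m\ge1$ in $\to_I$. The \emph{liberal} system $\vdash_\ell$ also allows $m=0$. Statements about $\vdash$ hold for each of the two systems.

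\begin{exa}
Over $\mathbb Z$, the term $(\lambda x\,2.x)-(\lambda x\,3.x)$ has type $\{X\to2.X\}+(-1).\{X\to3.X\}$. The two function types are incoherent, so their coefficients do not cancel. Applying the term to $y:X$ gives the type $2.X+(-3).X\le(-1).X$.

The term $I+I$ has type $\{X\to X\}+\{Y\to Y\}$. Here the two function types are coherent, so this type lies above $2.\{X\to X\}$. It is therefore also a type of the reduct $2.I$.
\end{exa}

\section{Subject reduction}\label{sec:sr}

\begin{thm}[Subject reduction]\label{thm:sr}
If $\Gamma\vdash t:T$ and $t\to t'$, then $\Gamma\vdash t':T$.
\end{thm}

The lemmas leading to this theorem fall into three groups.

\subsection{Lemmas about types}
Removing arrows from function types cannot destroy coherence. So, by induction on types,
\begin{equation}\label{eq:up}
U\coh V,\quad U\sqsubseteq U',\quad V\sqsubseteq V'\quad\Longrightarrow\quad U'\coh V'.
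\end{equation}

\begin{lem}[Subtyping]\label{lem:sub}\leavevmode
\begin{enumerate}
\item If $T\le R$ and $T\coh T'$, then $R\coh T'$.
\item The relation $\le$ is a preorder, and it coincides with $\sqsubseteq$ on unit types.
\item Both $\coh$ and $\le$ are preserved by sums and by scalar multiples.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $\kappa$ be a test on $D=|R|\cup|T'|$. For $U\sqsubseteq V\in D$, put $\kappa(U)=\kappa(V)$. By \eqref{eq:up} and reflexivity of $\coh$, this is well defined and is a test. It extends $\kappa$, and its domain contains $|T|$. Hence $\kappa(R)=\kappa(T)=\kappa(T')$.

(2) If $T\le R\le Q$, then $Q\coh T$ by (1), and the condition on supports is transitive. If $U\sqsubseteq V$, then $U\coh V$ by \eqref{eq:up}.

(3) A restriction of a test is a test.
\end{proof}

The next lemma carries the main argument: a test on the outputs of an application can be pulled back to the argument, and then to the function.

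\begin{lem}[Application]\label{lem:app}
Let $T\cdot R\triangleright Q$.
\begin{enumerate}
\item If $T'\cdot R'\triangleright Q'$, $T\coh T'$ and $R\coh R'$, then $Q\coh Q'$.
\item If $T'\le T$ and $R'\le R$, then $T'\cdot R'\triangleright Q'$ for some $Q'\le Q$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Suppose first that $T,R,T',R'$ are unit types. Coherent unit types have the same kind, so both applications fall under (i), or both under (ii). In case (i), the sources of the two arrows used are coherent by \eqref{eq:up}, so their targets are coherent because $T\coh T'$. Case (ii) follows directly from \eqref{eq:up}.

In general, write
\[
T=\sum_{i\in I}\alpha_i.U_i,\quad T'=\sum_{i\in I'}\alpha_i.U_i,\quad
R=\sum_{j\in J}\beta_j.V_j,\quad R'=\sum_{j\in J'}\beta_j.V_j,
\]
with disjoint index sets. The two applications provide types $Q_{ij}$ for $(i,j)\in(I\times J)\cup(I'\times J')$. Let $\kappa$ be a test on $|Q|\cup|Q'|$. Zero coefficients are retained in supports, so $g(i,j)=\kappa(Q_{ij})$ is defined. By the unit case,
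\begin{equation}\label{eq:g}
U_i\coh U_k\ \text{ and }\ V_j\coh V_l\quad\Longrightarrow\quad g(i,j)=g(k,l).
\end{equation}
Put $h(i)=\sum_j\beta_jg(i,j)$, where $j$ ranges over $J$ if $i\in I$, and over $J'$ if $i\in I'$.

We claim that $U_i\coh U_k$ implies $h(i)=h(k)$. If $i$ and $k$ lie in the same index set, this follows from \eqref{eq:g} with $l=j$. If $i\in I$ and $k\in I'$, send $V_j$ to $g(i,j)$ for $j\in J$, and $V_l$ to $g(k,l)$ for $l\in J'$. By \eqref{eq:g} and reflexivity, this is a well-defined test on $|R|\cup|R'|$. So $R\coh R'$ gives $h(i)=h(k)$.

Hence $U_i\mapsto h(i)$ is a well-defined test on $|T|\cup|T'|$, and $T\coh T'$ gives
\[
\kappa(Q)=\sum_{i\in I}\alpha_ih(i)=\sum_{i\in I'}\alpha_ih(i)=\kappa(Q').
\]

(2) The relation $U\cdot V\triangleright Q_0$ persists when $U$ and $V$ are lowered for $\sqsubseteq$. For each summand of $T'$ choose a summand of $T$ above it, and likewise for $R'$ and $R$. Reusing the corresponding $Q_{ij}$ gives $T'\cdot R'\triangleright Q'$ with $|Q'|\subseteq|Q|$. By (1), $Q'\coh Q$.
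\end{proof}

\subsection{Structural lemmas}
Read the rules at first on syntax trees. Since $\le$ is a preorder, we have \emph{generation}: every derivation of $\Gamma\vdash t:T$ can be arranged to end with the rule for the outermost constructor of $t$, followed by one use of $\le$.

Addition of types is associative, commutative and monotone. So generation shows that typing is invariant under AC, and we may use any syntax tree for a term. Generation also shows that if $\Gamma\vdash b:T$, then $\Gamma\vdash b:V$ for a base type $V\le T$.

\begin{lem}[Substitution]\label{lem:subst}
Declarations of variables that are not free in the term may be added to a context or removed from it. Moreover, let $\Gamma,x:U\vdash t:T$.
\begin{enumerate}
\item If $U'\sqsubseteq U$, then $\Gamma,x:U'\vdash t:T$.
\item If $\Gamma\vdash b:U$, then $\Gamma\vdash t[b/x]:T$.
\end{enumerate}
\end{lem}
\begin{proof}
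By induction on derivations. In (1), each axiom for $x$ is replaced by an axiom followed by $\le$. In (2), it is replaced by the weakened derivation for $b$.
\end{proof}

\subsection{Lemmas about the scalars}
A term has many types, but they all agree on the scalars.

\begin{thm}[Coherence of typings]\label{thm:coh}
Let $\Gamma\vdash t:T$ and $\Gamma'\vdash t:T'$, with $\Gamma(x)\coh\Gamma'(x)$ for each free variable $x$ of $t$. Then $T\coh T'$.
\end{thm}
\begin{proof}
By induction on $t$. By generation and Lemma~\ref{lem:sub}(1), we may assume that both derivations end with the rule for the outermost constructor. Variables and $\zero$ are immediate. Sums and multiples follow from Lemma~\ref{lem:sub}(3), and applications from Lemma~\ref{lem:app}(1).

For $t=\lambda x\,s$, take arrows $U\to R$ and $U'\to R'$ from the two types, with $U\coh U'$. The induction hypothesis, applied to $\Gamma,x:U\vdash s:R$ and $\Gamma',x:U'\vdash s:R'$, gives $R\coh R'$.
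\end{proof}

\begin{cor}[Intersection]\label{cor:meet}
The conclusion of $\to_I$ is well formed whenever its premises are. If $\Gamma\vdash b:U$ and $\Gamma\vdash b:V$, then $\Gamma\vdash b:W$ for some $W\sqsubseteq U,V$.
\end{cor}
\begin{proof}
For the first claim, apply Theorem~\ref{thm:coh} to pairs of premises. For the second, use generation. If $b$ is a variable, take $W=\Gamma(b)$. If it is an abstraction, apply $\to_I$ to the premises of both derivations together.
\end{proof}

\subsection{Subject reduction proof}
\begin{proof}[Proof of Theorem~\ref{thm:sr}]
Steps inside a context follow by generation and induction, so consider a step at the root. By generation and Lemmas~\ref{lem:sub}(3) and~\ref{lem:app}(2), uses of $\le$ can be moved towards the conclusion. We may therefore assume that the constructors displayed in the left-hand side of the rule are typed by their own rules, with no use of $\le$ between them. It suffices to give the right-hand side a type below the resulting one.
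\begin{itemize}
\item \emph{Elementary rules.} For $0.t\to\zero$, use $\tzero\le0.R$. In the other five rules, both sides receive the same formal sum.
\item \emph{Factorisation rules.} The redex has type $\alpha.R+\beta.R'$, where $R$ and $R'$ are types of $t$, and $\alpha$ or $\beta$ may be an implicit $1$. By Theorem~\ref{thm:coh}, $R\coh R'$. Hence $(\alpha+\beta).R\le\alpha.R+\beta.R'$, and the reduct has the former type.
\item \emph{Application rules.} If $(T_1+T_2)\cdot R\triangleright Q$, then $Q=Q_1+Q_2$ with $T_k\cdot R\triangleright Q_k$. If $(\alpha.T_1)\cdot R\triangleright Q$, then $Q=\alpha.Q_1$ with $T_1\cdot R\triangleright Q_1$. If $\tzero\cdot R\triangleright Q$, then $Q=\tzero$. The three rules for the argument are symmetric, since multiplication is commutative.
\item \emph{Beta.} We have $\lambda x\,s:F$ by $\to_I$, $b:V$ with $V$ a base type, and $F\cdot V\triangleright Q$. This is case (i), so some premise of $\to_I$ reads $\Gamma,x:V_0\vdash s:Q$ with $V\sqsubseteq V_0$. Then $\Gamma\vdash b:V_0$, and Lemma~\ref{lem:subst} gives $\Gamma\vdash s[b/x]:Q$.\qedhere
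\end{itemize}
\end{proof}

\section{Strong normalisation, completeness and confluence}\label{sec:sn}

We first show that strictly typable terms are strongly normalising. We then introduce readable types, and construct them by following an evaluation backwards. Confluence comes last, as a consequence of coherence.

\subsection{Typable terms are strongly normalising}
We use Tait's reducibility method~\cite{Tait}, applied to the summands of a term one at a time.

Let $\hookrightarrow$ be reduction with the extra rule $t\hookrightarrow\zero$ for every $t\ne\zero$, in all contexts. It is stable under substitution of base terms. \emph{Pure} terms are given by $p,q::=b\mid\zero\mid pq$. The \emph{components} of a term form a non-empty multiset of pure terms:
\begin{gather*}
P(b)=[b],\qquad P(\zero)=[\zero],\qquad P(\alpha.t)=P(t),\qquad P(t+r)=P(t)+P(r),\\
P(tr)=[\,pq\mid p\in P(t),\ q\in P(r)\,].
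\end{gather*}
For pure terms, write $p\rightsquigarrow q$ if $p\hookrightarrow t$ and $q\in P(t)$ for some $t$.

Given a set $A$ of base terms, let $\E(A)$ be the set of terms $t$ such that:
\begin{itemize}
\item no infinite $\rightsquigarrow$-sequence starts from a component of $t$;
\item every base term reachable from a component of $t$ by $\rightsquigarrow^*$ lies in $A$.
\end{itemize}
This set grows with $A$, contains $\zero$, and is closed under sums and scalar multiples. A term belongs to it if and only if all its components do.

\begin{lem}[Components]\label{lem:comp}
The set $\E(A)$ is closed under $\hookrightarrow$, and its elements are strongly normalising for $\hookrightarrow$.
\end{lem}
\begin{proof}
Write $M\succ M'$ if the multiset $M'$ arises from $M$ by replacing one or more elements $p$, each by finitely many (possibly no) terms $q$ with $p\rightsquigarrow q$. On multisets of $\rightsquigarrow$-terminating terms, $\succ$ is well founded~\cite{DM}. In the style of~\cite{Lineal}, define the AC-invariant measure
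\[
\|\zero\|=2,\quad\|b\|=3,\quad\|tr\|=\|t\|\,\|r\|,\quad\|t+r\|=\|t\|+\|r\|+2,\quad\|\alpha.t\|=2\|t\|+1.
\]
Both assertions follow from this claim: if $t\hookrightarrow t'$, then
\[
\text{(a)}\quad P(t)\succ P(t'),\qquad\text{or}\qquad\text{(b)}\quad P(t)=P(t')\ \text{ and }\ \|t\|>\|t'\|.
\]

If $t$ is a $\beta$-redex that is contracted, or an abstraction reduced in its body, then $t$ is pure and (a) holds. The rule $t+\zero\to t$ and the factorisation rules delete components, so (a) holds.

Consider a step $t\hookrightarrow\zero$ at the root. If $P(t)=[\zero]$, then (b) holds, because $\|t\|>2$. Otherwise (a) holds: keep one component, replace it by $\zero$ if necessary, and delete the others.

The remaining rules preserve $P$ and decrease the measure. This is clear for $1.t\to t$ and $\alpha.(\beta.t)\to(\alpha\beta).t$. The decrease is $1$ for $\alpha.(t+r)\to\alpha.t+\alpha.r$, it is $2\|u\|-2$ for $(t+r)u\to tu+ru$, and it is $\|r\|-1$ for $(\alpha.t)r\to\alpha.(tr)$. The two symmetric rules behave in the same way.

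Finally, (a) and (b) are preserved by the contexts $\alpha.[\,]$, $[\,]+r$, $[\,]r$ and $r[\,]$. Indeed, the measure is strictly monotone in them, $P(r)$ is non-empty, and $p\rightsquigarrow p'$ implies $pq\rightsquigarrow p'q$ and $qp\rightsquigarrow qp'$ for pure $q$.
\end{proof}

\begin{lem}[Reducible applications]\label{lem:redapp}
Suppose that $s[b/x]\in\E(C)$ whenever $\lambda x\,s\in A$ and $b\in B$. If $t\in\E(A)$ and $r\in\E(B)$, then $tr\in\E(C)$.
\end{lem}
\begin{proof}
It suffices to treat pure terms $p\in\E(A)$ and $q\in\E(B)$. We use induction on the pair $(p,q)$ along $\rightsquigarrow$. The term $pq$ is not a base term, so we need only check that its $\rightsquigarrow$-successors are in $\E(C)$.

Neither $p$ nor $q$ is a sum or a multiple. So a successor is $\zero$, or $p'q$ with $p\rightsquigarrow p'$, or $pq'$ with $q\rightsquigarrow q'$, or a component of $s[q/x]$ where $p=\lambda x\,s$ and $q$ is a base term. The middle two cases follow by induction. In the last, $p\in A$ and $q\in B$, so the hypothesis applies.
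\end{proof}

\begin{thm}[Strong normalisation]\label{thm:sn}
If $\Gamma\vdash_st:T$, then $t$ is strongly normalising.
\end{thm}
\begin{proof}
Let $\Var$ be the set of variables. Interpret types by sets of base terms:
\[
\sem X=\Var,\qquad\sem{U@V}=\emptyset,\qquad\sem T=\textstyle\bigcup_{U\in|T|}\sem U.
\]
Let $\sem F$ consist of the variables, together with the abstractions $\lambda x\,s$ such that $s$ is strongly normalising for $\hookrightarrow$ and $s[b/x]\in\E\sem R$ for all $(U\to R)\in F$ and $b\in\sem U$.

Clearly $U\sqsubseteq V$ implies $\sem U\subseteq\sem V$, so $T\le R$ implies $\sem T\subseteq\sem R$. Every base type is interpreted by a set containing $\Var$.

We also have $\sem U\subseteq\E\sem U$. Indeed, the only successor of a variable is $\zero$. The successors of $\lambda x\,s\in\sem F$ are $\zero$ and the terms $\lambda x\,s'$ with $s\hookrightarrow s'$. The latter lie in $\sem F$, by stability under substitution and Lemma~\ref{lem:comp}. We conclude by induction on the reductions of $s$.

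Now let $\sigma$ be a substitution with $\sigma(x)\in\sem{\Gamma(x)}$ for each declared $x$. We show $t\sigma\in\E\sem T$ by induction on the derivation. The rules $ax$, $ax_{\tzero}$, $s_I$, $+_I$ and $\le$ follow from the facts above.

For $\to_I$ with body $s$, choose $x$ fresh for $\sigma$. The induction hypothesis gives $s\sigma[b/x]\in\E\sem{T_k}$ for all $b\in\sem{U_k}$. Since $m\ge1$, we may take $k=1$ and $b=x$, which shows that $s\sigma$ is strongly normalising for $\hookrightarrow$. So $\lambda x\,s\sigma$ lies in the interpretation of its type.

For $\to_E$, apply Lemma~\ref{lem:redapp} to $\sem T$, $\sem R$ and $\sem Q$. If $\lambda x\,s\in\sem{U_i}$ and $b\in\sem{V_j}$, then $U_i$ is a function type and $V_j$ is a base type. So $U_i$ contains an arrow $V_0\to Q_{ij}$ with $b\in\sem{V_0}$. Hence $s[b/x]\in\E\sem{Q_{ij}}\subseteq\E\sem Q$, as required.

Finally, take the identity for $\sigma$ and apply Lemma~\ref{lem:comp}.
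\end{proof}

\subsection{Readable types}
Enumerate all variables as $x_0,x_1,\dots$, and fix distinct atoms $X_0,X_1,\dots$. Recall that $\Gamma_n$ declares $x_k:X_k$ for $k<n$.

\begin{defi}[Read-back]\label{def:read}
The partial maps $\rho_n$ from types to terms are defined by
\begin{gather*}
\rho_n(X_k)=x_k\quad(k<n),\qquad\rho_n(U@V)=\rho_n(U)\,\rho_n(V),\qquad
\rho_n(\{X_n\to T\})=\lambda x_n\,\rho_{n+1}(T),\\
\rho_n\Big(\sum_i\alpha_i.U_i\Big)=\underline\phi,\qquad\text{where }\ \phi(w)=\sum_{i\,:\,\rho_n(U_i)=w}\alpha_i .
\end{gather*}
The last clause requires every $\rho_n(U_i)$ to be defined. A type is \emph{$n$-readable} if $\rho_n$ is defined on it. A readable type of a term in $\Gamma_n$ means an $n$-readable one.
\end{defi}

For a unit type $U$, the term $\rho_n(U)$ is a result of the same kind as $U$.

\begin{lem}[Separation]\label{lem:sep}
For $n$-readable $T$ and $R$, we have $T\coh R$ if and only if $\rho_n(T)=\rho_n(R)$.
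\end{lem}
\begin{proof}
By induction on depth, for all $n$. For unit types of different kinds, both sides are false. Atoms and stuck types are immediate. Next, $\{X_n\to T\}\coh\{X_n\to R\}$ iff $T\coh R$, iff $\rho_{n+1}(T)=\rho_{n+1}(R)$.

For sums, the unit case shows that the tests on $|T|\cup|R|$ are exactly the maps that factor through $\rho_n$. These are linear combinations of the indicator functions of its fibres. So $T\coh R$ iff $T$ and $R$ define the same function $\phi$, iff $\rho_n(T)=\rho_n(R)$.
\end{proof}

The \emph{weight} $\omega(T)$ of a type is the sum of its coefficients. The weight $\omega(N)$ of a normal term is the sum of its amplitudes.

\begin{prop}[Types determine normal forms]\label{prop:read}
Let $\Gamma_n\vdash t:T$ and $t\to^*N$ with $N$ normal. Then $\omega(N)=\omega(T)$. If $T$ is $n$-readable, then $N=\rho_n(T)$.
\end{prop}
\begin{proof}
We first show that every normal term $N$ with free variables in $\Gamma_n$ has a strict $n$-readable type $T_N$ with $\rho_n(T_N)=N$ and $\omega(T_N)=\omega(N)$. This goes by induction along Lemma~\ref{lem:nf}, for all $n$. Give $x_k$ the type $X_k$. Give $\lambda x_n\,s$ the type $\{X_n\to T_s\}$, where $T_s$ is obtained at level $n+1$. Give a stuck $wv$ the type $T_w@T_v$, and $\underline\phi$ the type $\sum_{\phi(w)\neq0}\phi(w).T_w$.

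By Theorem~\ref{thm:sr}, $N$ also has type $T$. So $T\coh T_N$ by Theorem~\ref{thm:coh}. The constant test $1$ gives the first claim, and Lemma~\ref{lem:sep} gives the second.
\end{proof}

\subsection{Completeness}
\begin{lem}[Inverse substitution]\label{lem:anti}
Suppose that $\Gamma\vdash t[b/x]:T$, that $x$ is not declared in $\Gamma$, and that $b$ is typable in $\Gamma$. Then $\Gamma\vdash b:V$ and $\Gamma,x:V\vdash t:T$ for some base type $V$.
\end{lem}
\begin{proof}
By induction on $t$. If $t=x$, generation gives a base type $V\le T$ of $b$.

Otherwise $t$ and $t[b/x]$ have the same outermost constructor. Apply generation, and then the induction hypothesis to each premise. Under a binder, the bound variable is not free in $b$, so its declaration can be removed from the typing of $b$. We obtain finitely many base types of $b$ in $\Gamma$. By Corollary~\ref{cor:meet}, $b$ has a type $V$ below all of them; if there is no premise, take any base type of $b$. By Lemma~\ref{lem:subst}(1), all premises hold with $x:V$, and the same rules give $\Gamma,x:V\vdash t:T$.
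\end{proof}

Fix $n$. For a result $w$ and a unit type $U$, define $w\Vdash U$ as follows:
\begin{itemize}
\item $b\Vdash U$ iff $\Gamma_n\vdash b:U$;
\item for stuck $wv$, we have $wv\Vdash U@V$ iff $w\Vdash U$ and $v\Vdash V$.
\end{itemize}
Since $\Gamma_n$ contains only atoms, $w\Vdash U$ forces $w$ and $U$ to have the same kind. So the type $U@V$ in the second clause can always be formed, and a result has a $\Vdash$-type as soon as its leaves are typable. By Corollary~\ref{cor:meet} and induction, any two $\Vdash$-types of $w$ have a common lower bound that is a $\Vdash$-type of $w$.

The next lemma says that any types for the results of an evaluation can be carried back to the term.

\begin{lem}[Expansion]\label{lem:exp}
Let $t\Downarrow\sum_i\alpha_i.w_i$, and suppose that every base term met by this evaluation is typable in $\Gamma_n$. If $w_i\Vdash U_i$ for all $i$, then $\Gamma_n\vdash t:\sum_i\alpha_i.U_i$.
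\end{lem}
\begin{proof}
By induction on the evaluation. Only the clause for $tr$ needs an argument, and we use its notation from Definition~\ref{def:eval}. We are given $\Vdash$-types for the results in each $L_{ij}$. Let $Q_{ij}$ be the formal sum obtained from $L_{ij}$ by replacing the results with these types. We must derive $tr:\sum_{i,j}(\alpha_i\beta_j).Q_{ij}$.

For each $(i,j)$, there are types with $w_i\Vdash U_{ij}$, $v_j\Vdash V_{ij}$ and $U_{ij}\cdot V_{ij}\triangleright Q_{ij}$.
\begin{itemize}
\item If $w_iv_j$ is stuck, then $Q_{ij}$ has the form $U_{ij}@V_{ij}$, by definition of $\Vdash$.
\item Otherwise $w_i=\lambda x\,s$, and $v_j$ is a base term met by the evaluation. The induction hypothesis gives $\Gamma_n\vdash s[v_j/x]:Q_{ij}$. Lemma~\ref{lem:anti} gives a type $V_{ij}$ of $v_j$ with $\Gamma_n,x:V_{ij}\vdash s:Q_{ij}$. Take $U_{ij}=\{V_{ij}\to Q_{ij}\}$.
\end{itemize}
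Choose a $\Vdash$-type $U'_i$ of $w_i$ below all the $U_{ij}$, and a $\Vdash$-type $V'_j$ of $v_j$ below all the $V_{ij}$. When the family is empty, any $\Vdash$-type will do, and one exists because the leaves were met. Then $U'_i\cdot V'_j\triangleright Q_{ij}$ for all $i,j$. The induction hypothesis gives $t:\sum_i\alpha_i.U'_i$ and $r:\sum_j\beta_j.V'_j$, and $\to_E$ concludes.
\end{proof}

\begin{prop}[Completeness]\label{prop:compl}
Let $t$ have its free variables in $\Gamma_n$. If $t$ is evaluable, it has a readable liberal type in $\Gamma_n$. If $t$ is strongly evaluable, it has a readable strict type in $\Gamma_n$.
\end{prop}
\begin{proof}
By induction on (strong) evaluability, for all $n$. Let $t\Downarrow\sum_i\alpha_i.w_i$.

A variable $x_k$ met by the evaluation has type $X_k$. Let $\lambda x_n\,s$ be an abstraction whose body the definition requires to be (strongly) evaluable. The induction hypothesis gives $s$ an $(n+1)$-readable type $T$, so the abstraction has the $n$-readable type $\{X_n\to T\}$. This covers all leaves of the $w_i$. Hence each $w_i$ has an $n$-readable $\Vdash$-type.

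In the strict case, this also covers all the abstractions met. In the liberal case, every abstraction has the type $\{\}$. So Lemma~\ref{lem:exp} applies, and the type that it provides is $n$-readable.
\end{proof}

\begin{lem}[Strongly normalising terms evaluate]\label{lem:sneval}
Every strongly normalising term is strongly evaluable.
\end{lem}
\begin{proof}
Reduction is finitely branching, so a strongly normalising $t$ has a longest reduction, of length $\nu(t)$. We use induction on $\nu(t)$, and then on the size of $t$. The induction hypothesis applies to proper subterms, which settles every case except application.

For $tr$, let $t\Downarrow\sum_i\alpha_i.w_i$ and $r\Downarrow\sum_j\beta_j.v_j$. By Lemma~\ref{lem:evalred}(2), each $w_iv_j$ is a subterm of a reduct of $tr$. If it is a $\beta$-redex, its contractum is therefore strongly normalising with a smaller value of $\nu$, and so is strongly evaluable. Thus $tr$ evaluates. Each abstraction met is met in the evaluation of $t$, of $r$ or of one of these contracta, so its body is strongly evaluable.
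\end{proof}

\subsection{Confluence}
One more reducibility argument gives the converse of completeness for the liberal system.

\begin{prop}[Liberal soundness]\label{prop:lib}
If $\Gamma_n\vdash_\ell t:T$ and $T$ is $n$-readable, then $t$ is evaluable.
\end{prop}
\begin{proof}
Define sets $\mathcal R(U)$ of results and $\mathcal C(T)$ of terms by
\begin{align*}
\mathcal R(X)&=\Var,\qquad\mathcal R(U@V)=\{wv\mid w\in\mathcal R(U),\ v\in\mathcal R(V)\},\\
\mathcal R(F)&=\{\lambda x\,s\mid s[b/x]\in\mathcal C(R)\text{ for all }(U\to R)\in F\text{ and }b\in\mathcal R(U)\},\\
\mathcal C(T)&=\{t\mid t\Downarrow\textstyle\sum_i\alpha_i.w_i\text{ with every }w_i\in\bigcup_{U\in|T|}\mathcal R(U)\}.
\end{align*}
The elements of $\mathcal R(U)$ are results of the same kind as $U$. The map $\mathcal R$ is monotone for $\sqsubseteq$, so $\mathcal C$ is monotone for $\le$.

If $\Gamma\vdash_\ell t:T$ and $\sigma(x)\in\mathcal R(\Gamma(x))$ for each declared $x$, then $t\sigma\in\mathcal C(T)$. This is proved by induction on the derivation, and all cases except $\to_E$ follow at once from the definitions. For $\to_E$, let $w\in\mathcal R(U_i)$ and $v\in\mathcal R(V_j)$, with $U_i\cdot V_j\triangleright Q_{ij}$. In case (i), $wv$ is a $\beta$-redex whose contractum is in $\mathcal C(Q_{ij})$. In case (ii), it is a stuck result in $\mathcal R(Q_{ij})$. So the application evaluates, with results of the required types. Taking the identity for $\sigma$ gives $t\in\mathcal C(T)$.

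Finally, we use induction on readable types, for all $n$, to show two things. The elements of $\mathcal C(T)$ are evaluable, and the abstractions at the leaves of elements of $\mathcal R(U)$ have evaluable bodies. The only case that is not immediate is $U=\{X_n\to R\}$. There, $\lambda x\,s\in\mathcal R(U)$ gives $s=s[x/x]\in\mathcal C(R)$, and $R$ is $(n+1)$-readable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) is Theorem~\ref{thm:sr}. For (2), a strongly normalising term has a readable strict type by Lemma~\ref{lem:sneval} and Proposition~\ref{prop:compl}, and a strictly typable term is strongly normalising by Theorem~\ref{thm:sn}. Part (3) consists of Propositions~\ref{prop:compl} and~\ref{prop:lib}.

For (4), note that strict derivations are liberal ones. Let $t\to^*t'$. By (1), $t'$ has the readable type $T$. By (3) it is evaluable, so it has a normal form by Lemma~\ref{lem:evalred}. By Proposition~\ref{prop:read}, that normal form is $\rho_n(T)$.
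\end{proof}

The proof also shows that strong normalisation is equivalent to strong evaluability, which never inspects a scalar. So changing the scalars of a term does not affect whether it is strongly normalising.

\begin{rem}
The auxiliary system $\lambda2^{la}$ of~\cite{Scalar} is System $F$ in which $\zero$ has every type and each type is closed under sums and multiples. The proof of Theorem~\ref{thm:sn} extends to it by Girard's method. Let type variables range over the sets $A$ of base terms with $\Var\subseteq A\subseteq\E(A)$. Interpret arrows as before, and $\forall$ by intersection, which commutes with $\E$. So the terms typable in $\lambda2^{la}$ are strongly normalising, as are those typable in the vectorial $\lambda$-calculus~\cite{Vectorial}. By Theorem~\ref{thm:main}(2), all of them are typable in our strict system.
\end{rem}

\section{Barycentric terms and norms}\label{sec:norm}

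A normal term is \emph{barycentric} if its weight is $1$. The aim in~\cite{Scalar} was a sufficient condition for a term to have a barycentric normal form. We obtain a necessary and sufficient one. Throughout this section, $t$ has its free variables in $\Gamma_n$.

\begin{cor}[Barycentric terms]
The term $t$ is strongly normalising with a barycentric normal form if and only if $\Gamma_n\vdash_st:T$ for some $T$ with $\omega(T)=1$.
\end{cor}
\begin{proof}
By Theorem~\ref{thm:main}(2), $t$ is strongly normalising iff it has a strict type in $\Gamma_n$. By Proposition~\ref{prop:read}, every such type has the weight of the normal form.
\end{proof}

Other norms need the individual amplitudes. By Lemma~\ref{lem:sep}, coherence is an equivalence relation on the support of a readable type $T$. Call the sums of the coefficients over its classes the \emph{amplitudes} of $T$. For $\Sc=\mathbb C$ and $1\le p\le\infty$, let $\|T\|_p$ be the $\ell_p$ norm of this family.

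\begin{cor}[Norms]
The term $t$ is strongly normalising, and the amplitudes of its normal form have $\ell_p$ norm $1$, if and only if $\Gamma_n\vdash_st:T$ for some $n$-readable $T$ with $\|T\|_p=1$. The same equivalence holds with ``evaluable'' in place of ``strongly normalising'' and $\vdash_\ell$ in place of $\vdash_s$.
\end{cor}
\begin{proof}
By Lemma~\ref{lem:sep}, the non-zero amplitudes of $T$ are those of $\rho_n(T)$. Apply parts (2), (3) and (4) of Theorem~\ref{thm:main}.
\end{proof}

The same proof applies to any other condition on the non-zero amplitudes, over any $\Sc$.

\begin{exa}
The booleans $\lambda x\,\lambda y\,x$ and $\lambda x\,\lambda y\,y$ have the $0$-readable types $\mathbb T=\{X_0\to\{X_1\to X_0\}\}$ and $\mathbb F=\{X_0\to\{X_1\to X_1\}\}$, which are incoherent. The type $\frac1{\sqrt2}.\mathbb T+(-\frac1{\sqrt2}).\mathbb F$ has weight $0$ and $\ell_2$ norm $1$. Every closed term of this type has the corresponding superposition of booleans as its unique normal form.
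\end{exa}

\section{Summary of contributions}\label{sec:sum}

For the linear-algebraic $\lambda$-calculus with all its rules, over any commutative semiring with $0\neq 1$, we have obtained:
\begin{itemize}
\item a type system that records scalars and has subject reduction, including for factorisation and for the rules that erase zeros;
\item an exact characterisation of the strongly normalising terms;
\item confluence, with no side condition on the rules, on the larger class of evaluable terms;
\item exact characterisations of barycentricity and of unit norm.
\end{itemize}
The systems use intersections in place of the quantifiers of System $F$. Derivations can be checked whenever the operations and the equality of $\Sc$ are computable, but our way of finding one is to run the term. We do not address decidable fragments. Evaluability is also not necessary for confluence, as the term $0.(\Delta\Delta)$ shows.

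\end{document}
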